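\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\DeclareMathOperator{\Law}{Law}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\begin{document}
\title{Growth Rate Estimation for Critical Branching Processes with Immigration and Heavy Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
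\maketitle

\begin{abstract}
We study the maximum likelihood estimator of the growth rate of a continuously observed continuous-state branching process with immigration. For the critical $\alpha$-stable Cox--Ingersoll--Ross process we prove local asymptotic mixed normality at the rate $T^{-\alpha/2}$ and find the limit law of the estimator, which was left open by Barczy, Ben Alaya, Kebaier and Pap. In general, the studentized error is stochastically larger than a standard Gaussian variable, and its Wasserstein distance to this variable equals its mean. The distance tends to zero uniformly over all real growth rates if and only if the branching has infinite variance or the immigration has infinite mean.
\end{abstract}

\section{Introduction, motivation, previous results}

This paper is about the estimation of the parameter $b\in\bR$ in the stable Cox--Ingersoll--Ross (CIR) model
\begin{equation}\label{e:cir}
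\di Y_t=(a-bY_t)\,\di t+\sigma\sqrt{Y_t}\,\di W_t+\delta\, Y_{t-}^{1/\alpha}\,\di J_t,\quad t\geq 0,
\end{equation}
and in general continuous-state branching processes with immigration (CBI processes). Here $a,\sigma,\delta>0$ are known, $W$ is a Brownian motion, and $J$ is an independent spectrally positive strictly $\alpha$-stable process, $\alpha\in(1,2)$. The path of $Y$ is recorded on $[0,T]$. The model is called subcritical, critical or supercritical if $b>0$, $b=0$ or $b<0$. Its use for interest rates is discussed by \cite{JMS17}.

For the CIR diffusion, the maximum likelihood estimator (MLE) was analysed by \cite{Ov98} and \cite{BK13}. \cite{BBKP18} added immigration jumps with finite mean, and \cite{BKPT19} described the local limit experiments of that model. In all these works the critical point is singular: the rate is $T^{-1}$ and the limit is not mixed normal.

For the model \eqref{e:cir}, \cite{BBKP19} proved that the MLE is asymptotically normal if $b>0$ and asymptotically mixed normal if $b<0$. For $b=0$ they obtained strong consistency, and stated the description of the asymptotic behaviour as an open problem. We know of no later solution.

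Other work on stable models concerns discrete observations, see \cite{LM15}, \cite{BC23} and \cite{KM26}. Time averages of subcritical CBI processes with second moments were studied by \cite{AFKR22}. \cite{FMY22} described the competition between branching and immigration in the large time behaviour of $Y_t$.

A related result is due to \cite{GPR19}. They consider an ergodic Ornstein--Uhlenbeck process with heavy-tailed jumps and show that the observed information is produced by the large jumps. It therefore decouples from the Brownian motion which drives the score, and the model is locally asymptotically mixed normal (LAMN) with a positive stable information.

\medskip

We show that a similar decoupling occurs at the critical point of \eqref{e:cir}. The limiting information is $1/\alpha$-stable, the rate is $T^{-\alpha/2}$, and the MLE is efficient. Conditioning on the jumps, as in \cite{GPR19}, does not work here, because their intensity depends on $W$. We measure the influence of $W$ on the information directly, by tilting $W$. By the branching property, the tilted process is the original one plus a non-negative summand, and we apply It\^o's formula with the original process frozen.

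This yields an exact expression for the Wasserstein distance between the studentized MLE and the Gaussian law, valid for all $T$ and $b$. From it we derive a necessary and sufficient condition for asymptotic normality, which requires no regular variation, and matching upper and lower bounds for the speed of convergence.

Two ingredients are borrowed. Stein's equation was applied to a likelihood, by integrating over the parameter, by \cite{Wo89}, who obtained expansions averaged over a prior. Writing a bias as the derivative of an inverse moment of the information is a device of \cite[Section 17.1]{LS01}.

\section{Setting and the main results}

Let $\mu$ and $\nu$ be measures on $(0,\infty)$ with $\int(z\wedge z^2)\,\mu(\di z)+\int(1\wedge z)\,\nu(\di z)<\infty$. Let $W$ be a standard Brownian motion, $N$ a Poisson random measure with intensity $\di s\,\mu(\di z)\,\di u$ and compensated version $\tilde N$, and $K$ a driftless subordinator with L\'evy measure $\nu$, all independent. Throughout the paper
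\[
y\geq 0,\qquad a>0,\qquad \sigma>0 .
\]
For each $b\in\bR$ the equation
\begin{equation}\label{e:Y}
Y_t=y+\int_0^t(a-bY_s)\,\di s+\sigma\int_0^t\sqrt{Y_s}\,\di W_s+\int_0^t\!\int_0^\infty\!\int_0^{Y_{s-}}z\,\tilde N(\di s,\di z,\di u)+K_t
\end{equation}
has a pathwise unique non-negative strong solution, see \cite{FL10}. It is a CBI process with branching mechanism $\psi_b(x)=bx+\psi(x)$ and immigration mechanism $F$, where
\[
\psi(x)=\frac{\sigma^2x^2}{2}+\int(\ex^{-xz}-1+xz)\,\mu(\di z),\qquad F(x)=ax+\int(1-\ex^{-xz})\,\nu(\di z).
\]
Only $b$ is unknown. We denote by $\P^b$ the law of $Y$ on the Skorokhod space, and by $\P^b_T$ its restriction to the events observed up to time $T$. Put
\[
A_t=\int_0^tY_s\,\di s,\qquad
U_t=Y_t-y-at-\lim_{\e\downarrow0}\Big(\sum_{s\leq t}\Delta Y_s\bI(\Delta Y_s>\e)-A_t\int_{z>\e}z\,\mu(\di z)\Big),
\]
with the limit taken in probability, and
\[
M^b_t=-\frac{U_t+bA_t}{\sigma}.
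\]
For the solution of \eqref{e:Y} we have $M^b_t=-\int_0^t\sqrt{Y_s}\,\di W_s$. Thus $M^b$ is a continuous $\P^b$-local martingale with bracket $A$.

\begin{prp}\label{p:L}
For $T>0$ and $b,\beta\in\bR$ the measures $\P^b_T$ and $\P^\beta_T$ are equivalent, and
\[
L_T(b,\beta):=\frac{\di\P^\beta_T}{\di\P^b_T}=\exp\Big(\frac{\beta-b}{\sigma}M^b_T-\frac{(\beta-b)^2}{2\sigma^2}A_T\Big).
\]
\end{prp}
\begin{proof}
The semimartingale characteristics under the two measures differ only by the drift $(b-\beta)A$. The martingale problems are well posed for all initial points, and $A_T$ is finite on every path. Hence \cite[Theorem III.5.34]{JS03} applies; compare \cite{BBKP18,BBKP19}.
\end{proof}

We shall see in Lemma \ref{l:lap} that $A_T>0$ a.s. The MLE and its studentized error are therefore
\begin{equation}\label{e:mle}
\hat b_T=-\frac{U_T}{A_T}=b+\sigma\frac{M^b_T}{A_T},\qquad
Z^b_T=\frac{\sqrt{A_T}}{\sigma}(\hat b_T-b)=\frac{M_T^b}{\sqrt{A_T}}.
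\end{equation}
The letter $\cN$ stands for a standard Gaussian variable independent of everything else. The heavy tail assumption is the following.

\smallskip\noindent
\textbf{A}$_\infty$: $\displaystyle\int_1^\infty z^2\,\mu(\di z)=\infty$ \ or \ $\displaystyle\int_1^\infty z\,\nu(\di z)=\infty$.

\smallskip\noindent
Regular variation is needed only to obtain a limit under a deterministic scaling.

\smallskip\noindent
\textbf{A}$_{\mathrm{RV}}$: The functions $\psi$ and $F$ vary regularly at $0$ with indices $\alpha\in[1,2]$ and $\gamma\in(0,1]$, and the limit $\kappa=\lim_{x\downarrow0}\psi(x)/(xF(x))\in[0,\infty]$ exists.

\smallskip\noindent
The existence of $\kappa$ is automatic unless $\gamma=\alpha-1$. Indeed, $\kappa=\infty$ for $\gamma>\alpha-1$ and $\kappa=0$ for $\gamma<\alpha-1$. We define the scaling $\phi_T>0$ by
\[
r_T=F^{-1}\Big(\frac1T\Big),\qquad \phi_T^2=\psi(r_T)+\frac{r_T}{T}.
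\]
For $\kappa<\infty$ let $\zeta=\zeta(\lambda)$ solve $\dot\zeta=(1+\kappa)\lambda-\kappa\zeta^\alpha$, $\zeta_0=0$. For $\kappa=\infty$ let $\zeta_t=\lambda^{1/\alpha}$. By Lemma \ref{l:S} below there is a random variable $\cS\in(0,\infty)$ with
\begin{equation}\label{e:S}
\E\ex^{-\lambda\cS}=\exp\Big(-\int_0^1\zeta_t(\lambda)^\gamma\,\di t\Big),\quad\lambda>0.
\end{equation}
The exponent equals $\lambda^{\gamma/\alpha}$ for $\kappa=\infty$ and $\lambda^\gamma/(1+\gamma)$ for $\kappa=0$. In both cases $\cS$ is stable.

\begin{exa}\label{x:cir}
With the normalization of \cite{BBKP19}, the process \eqref{e:cir} has the mechanisms
\[
\psi(x)=\frac{\sigma^2x^2}{2}+\frac{\delta^\alpha x^\alpha}{\alpha},\qquad F(x)=ax .
\]
Both assumptions hold, with $\gamma=1$ and $\kappa=\infty$, and
\[
\phi_T\sim\frac1{\sqrt\alpha}\Big(\frac{\delta}{aT}\Big)^{\alpha/2},\qquad \E\ex^{-\lambda\cS}=\ex^{-\lambda^{1/\alpha}}.
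\]
\end{exa}

Our main asymptotic statement concerns the critical point.

\begin{thm}\label{t:main}
Assume \emph{\textbf{A}}$_\infty$ and \emph{\textbf{A}}$_{\mathrm{RV}}$. Then, as $T\to\infty$,
\begin{equation}\label{e:joint}
\Law\big(\phi_TM^0_T,\ \phi_T^2A_T\,\big|\,\P^0\big)\to\Law\big(\cN\sqrt{\cS},\ \cS\big).
\end{equation}
Consequently the experiments $\{\P^b_T\}_{b\in\bR}$ are LAMN at $b=0$, and for each $u\in\bR$
\[
\Law\big(\ln L_T(0,\phi_Tu)\,\big|\,\P^0\big)\to\Law\Big(\frac u\sigma\cN\sqrt\cS-\frac{u^2}{2\sigma^2}\cS\Big).
\]
If \emph{\textbf{A}}$_\infty$ fails, then the experiments are not LAMN at $b=0$ under any scaling.
\end{thm}

The key to Theorem \ref{t:main} is a result for fixed $T$, which needs neither assumption. The sensitivity of the information to a tilt of $W$ is measured by
\[
\Delta_T(b):=\sigma\,\frac{\partial}{\partial b}\E^bA_T^{-1/2}.
\]
This derivative exists by Lemma \ref{l:lap}. We write $d_W$ for the Wasserstein distance of order one.

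\begin{thm}\label{t:key}
Let $T>0$ and $b\in\bR$. Under $\P^b$ the following holds.

\noindent 1. For all $z\in\bR$ we have $\P^b(Z_T^b\leq z)\leq\P(\cN\leq z)$.

\noindent 2. The variable $Z_T^b$ is integrable, and $d_W(Z^b_T,\cN)=\E^bZ^b_T=\Delta_T(b)$.

\noindent 3. If $H\colon\bR^2\to\bR$ is bounded and $|H(z,l)-H(z',l')|\leq c_1|z-z'|+c_2|l-l'|$, then
\[
\big|\E^bH(Z^b_T,\ln A_T)-\E^bH(\cN,\ln A_T)\big|\leq(c_1+6c_2)\,\Delta_T(b).
\]
\end{thm}

The next theorem tells when and how fast $\Delta_T$ vanishes. Denote
\[
Q_T=\sigma^2+\int(z\wedge T)^2\,\mu(\di z),\qquad R_T=\sigma^2+\int z(z\wedge T)\,\mu(\di z).
\]

\begin{thm}\label{t:rate}
1. The following are equivalent:
\begin{itemize}
\item[(i)] \emph{\textbf{A}}$_\infty$ holds;
\item[(ii)] $\sup_{b\in\bR}\Delta_T(b)\to0$ as $T\to\infty$;
\item[(iii)] $\Law(Z^0_T\,|\,\P^0)\to\Law(\cN)$ as $T\to\infty$.
\end{itemize}
2. There is $C=C(a,\sigma)$ such that for all $T\geq1$
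\[
\sup_{b\in\bR}\Delta_T(b)\leq\frac{C}{\sqrt{Q_T}},\qquad\text{and}\qquad \Delta_T(b)\leq\frac{C}{\sqrt{bT+R_T}}\quad\text{for }b\geq0.
\]
If $\int_1^\infty z\,\nu(\di z)<\infty$, both inequalities also hold in the reverse direction, with a constant $c=c(a,\sigma,y,F'(0+))>0$ in place of $C$.
\end{thm}

For the estimator we obtain the following. Part 2 solves the problem of \cite{BBKP19}.

\begin{cor}\label{c:mle}
1. Under \emph{\textbf{A}}$_\infty$ and \emph{\textbf{A}}$_{\mathrm{RV}}$ we have $\Law(\hat b_T/\phi_T\,|\,\P^0)\to\Law(\sigma\cN/\sqrt\cS)$. The MLE is efficient at $b=0$ in the sense of the convolution and local asymptotic minimax theorems for LAMN models \citep[Theorems 7.10 and 7.12]{Ho14}.

\noindent 2. For the critical stable CIR process \eqref{e:cir},
\[
T^{\alpha/2}\,\hat b_T\stackrel{\di}{\to}\frac{\sigma}{\sqrt\alpha}\Big(\frac\delta a\Big)^{\alpha/2}\frac{\cN}{\sqrt\cS},\qquad \E\ex^{-\lambda\cS}=\ex^{-\lambda^{1/\alpha}},
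\]
and $Z^0_T\stackrel{\di}{\to}\cN$. Both $\Delta_T(0)$ and $\sup_{b\in\bR}\Delta_T(b)$ are of the exact order $T^{\alpha/2-1}$.

\noindent 3. For all $T,z>0$ and $b\in\bR$,
\[
\Big|\P^b\Big(|\hat b_T-b|\leq\frac{\sigma z}{\sqrt{A_T}}\Big)-\P(|\cN|\leq z)\Big|\leq\sqrt{\Delta_T(b)} .
\]
Hence under \emph{\textbf{A}}$_\infty$ the usual confidence interval has the correct asymptotic level uniformly in $b\in\bR$.
\end{cor}

\begin{rem}
Theorem \ref{t:key} also covers models without jumps. If $\di X=-\theta X\,\di t+\di B$ with a Brownian motion $B$ and a deterministic $X_0$, then $X^2$ solves \eqref{e:Y} with $a=1$, $\sigma=2$, $b=2\theta$ and $\mu=\nu=0$. So $\int_0^TX\,\di B\big/(\int_0^TX^2\,\di t)^{1/2}$ is stochastically smaller than $\cN$ for all $\theta$ and $T$. For $\theta=0$ and $X_0=0$ this ratio has the Dickey--Fuller distribution.
\end{rem}

Section \ref{s:aux} collects the estimates that we need, and Section \ref{s:proofs} contains the proofs of the statements above.

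\section{Auxiliary results}\label{s:aux}

For $x>0$ put
\begin{align*}
\chi(x)&=\frac{\psi(x)}{x}=\frac{\sigma^2x}{2}+\int_0^\infty(1-\ex^{-xu})\,\mu((u,\infty))\,\di u,\\
h(x)&=x\psi_b'(x)-\psi_b(x)=x^2\chi'(x),
\end{align*}
and $\chi(0)=h(0)=0$. The function $\chi$ is increasing and concave, with $\chi'\geq\sigma^2/2$ and $2\chi'(0+)=\sigma^2+\int z^2\mu(\di z)$. The function $h$ does not depend on $b$, and it increases because $h'(x)=x\psi''(x)$. Considering $x\leq1/T$ and $x>1/T$ separately, we get
\begin{equation}\label{e:scal}
\frac1{\sqrt{\chi'(x)}}\leq\frac{1\vee Tx}{\sqrt{\chi'(1/T)}},\qquad\qquad
\frac{x}{b+\chi(x)}\leq\frac{1\vee Tx}{T(b+\chi(1/T))}\quad(b\geq0).
\end{equation}
Since $1-(1+x)\ex^{-x}\asymp1\wedge x^2$ and $\ex^{-x}-1+x\asymp x\wedge x^2$, we have, with absolute constants,
\begin{equation}\label{e:QR}
\chi'(1/T)\asymp Q_T,\qquad T\chi(1/T)\asymp R_T.
\end{equation}
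The function $F$ is concave, so that $ax\leq xF'(x)\leq F(x)$.

For $\lambda>0$ let $v_t=v_t(\lambda,b)$ be the solution of
\[
\dot v=\lambda-\psi_b(v),\qquad v_0=0 .
\]
It increases in $t$ and satisfies $\psi_b(v_t)<\lambda$. If $\psi_b(x)\leq\lambda/2$, then $\psi_b\leq\lambda/2$ on $[0,x]$ by convexity. Hence
\begin{equation}\label{e:vlow}
v_t\geq\frac{\lambda t}2\wedge x\qquad\text{whenever }\psi_b(x)\leq\frac\lambda2 .
\end{equation}
We define
\[
\Phi=\Phi_T(\lambda,b)=yv_T+\int_0^TF(v_t)\,\di t,\qquad \Theta=-\partial_b\Phi,\qquad w=-\partial_bv,\qquad\rho=\frac wv,
\]
and note that
\begin{equation}\label{e:Philow}
\Phi\geq\frac T2F(v_{T/2})\geq\frac{aT}{2}v_{T/2}.
\end{equation}
The Laplace formula in the next lemma is well known, see \cite{Fi01}.

\begin{lem}\label{l:lap}
We have $\E^b\ex^{-\lambda A_T}=\ex^{-\Phi}$. The function $\Phi$ is continuously differentiable, increases in $\lambda$ and decreases in $b$. Furthermore,
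\begin{gather}
w_t=\int_0^tv_s\exp\Big(-\int_s^t\psi_b'(v_r)\,\di r\Big)\di s,\qquad
\dot\rho=1-\frac{\lambda+h(v)}{v}\rho,\qquad 0\leq\rho_t\leq t,\label{e:w}\\
a\int_0^Tw_t\,\di t\leq\Theta\leq\min\Big\{v_T\,\partial_\lambda\Phi,\ \Phi\sup_{t\leq T}\rho_t\Big\}.\label{e:Theta}
\end{gather}
All negative moments of $A_T$ are finite, the function $b\mapsto\E^bA_T^{-1/2}$ is continuously differentiable, and
\begin{equation}\label{e:Delta}
\Delta_T(b)=\frac\sigma{\sqrt\pi}\int_0^\infty\lambda^{-1/2}\,\Theta\,\ex^{-\Phi}\,\di\lambda.
\end{equation}
\end{lem}
\begin{proof}
By It\^o's formula, $\exp(-\lambda A_t-v_{T-t}Y_t-\int_0^{T-t}F(v_s)\,\di s)$ is a bounded local martingale on $[0,T]$. This gives the Laplace transform.

Differentiating the equation for $v$ gives $\dot w=v-\psi_b'(v)w$, and so the first two formulas in \eqref{e:w}. In the same way
\[
\partial_\lambda v_t=\int_0^t\exp\Big(-\int_s^t\psi_b'(v_r)\,\di r\Big)\di s\leq t\ex^{|b|t}.
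\]
As $v$ increases in time, $0\leq w_t\leq v_t\,\partial_\lambda v_t$. Thus $\rho_{0+}=0$, and $\dot\rho\leq1$ implies $\rho_t\leq t$.

By \eqref{e:vlow}, the ratios $\partial_\lambda v/v$ and $w/v$ are bounded on $(0,T]$, locally uniformly in $(\lambda,b)$. Since $xF'(x)\leq F(x)$, we may differentiate $\Phi$ under the integral sign. In particular $\Theta=yw_T+\int_0^TF'(v_t)w_t\,\di t$, and \eqref{e:Theta} follows.

The function $\psi_b$ grows quadratically. So \eqref{e:vlow} and \eqref{e:Philow} give $\Phi\geq c\sqrt\lambda$ for large $\lambda$, locally uniformly in $b$. Hence $A_T>0$ a.s., and $\E^bA_T^{-p}=\Gamma(p)^{-1}\int_0^\infty\lambda^{p-1}\ex^{-\Phi}\,\di\lambda$ is finite for all $p>0$. The bound
\begin{equation}\label{e:crude}
0\leq\Theta\ex^{-\Phi}\leq T\Phi\ex^{-\Phi}\leq T\ex^{-\Phi/2}
\end{equation}
allows us to differentiate the last integral in $b$, and shows that the derivative is continuous. Taking $p=1/2$ we get \eqref{e:Delta}.
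\end{proof}

The next three lemmas estimate the integral \eqref{e:Delta}.

\begin{lem}\label{l:up}
There is $C=C(a,\sigma)$ such that for all $T>0$
\[
\sup_{b\in\bR}\Delta_T(b)\leq\frac{C}{\sqrt{\chi'(1/T)}},\qquad\text{and}\qquad\Delta_T(b)\leq\frac{C}{\sqrt{T(b+\chi(1/T))}}\quad\text{for }b\geq0.
\]
\end{lem}
\begin{proof}
Let $\xi$ be the largest zero of $\psi_b$. Thus $\xi=0$ for $b\geq0$, and $\chi(\xi)=-b$ for $b<0$. Put $p=\psi_b'(\xi)$ and $\lambda_1=h(\xi)=p\xi$. By convexity,
\begin{equation}\label{e:tan}
\psi_b(x)\geq p(x-\xi)\geq-\lambda_1,\quad x\geq0.
\end{equation}
We split the integral \eqref{e:Delta} at $\lambda_1$.

\smallskip\noindent
\emph{Step 1: $\lambda>\lambda_1$.} By \eqref{e:tan}, $\dot v\leq2\lambda$. Moreover, $\dot v\geq\lambda$ as long as $v\leq\xi$, and $\dot v$ decreases afterwards. Hence $\dot v_t\leq2\dot v_s$ for $s\leq t$, which implies $v_T\leq3v_{T/2}$. By \eqref{e:Philow},
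\begin{equation}\label{e:vT}
v_T\leq3F^{-1}\Big(\frac{2\Phi}T\Big)\leq\frac{6\Phi}{aT}.
\end{equation}
Next we show that $h(v_T)\leq4\lambda$. If $v_T\leq2\xi$, then $h(v_T)\leq h(2\xi)\leq4\lambda_1$. If $v_T>2\xi$, then
\[
\lambda>\psi_b(v_T)\geq v_T\big(\chi(v_T)-\chi(\xi)\big)\geq v_T(v_T-\xi)\chi'(v_T)\geq\tfrac12h(v_T).
\]
Together with \eqref{e:scal} and \eqref{e:vT} this gives
\[
\frac{v_T}{\sqrt\lambda}\leq\frac2{\sqrt{\chi'(v_T)}}\leq\frac{2(1+6\Phi/a)}{\sqrt{\chi'(1/T)}}.
\]
We use $\Theta\leq v_T\partial_\lambda\Phi$ and take $s=\Phi$ as the variable of integration:
\[
\int_{\lambda_1}^\infty\lambda^{-1/2}\Theta\ex^{-\Phi}\,\di\lambda\leq\frac{2}{\sqrt{\chi'(1/T)}}\int_0^\infty\Big(1+\frac{6s}a\Big)\ex^{-s}\,\di s .
\]
For $b\geq0$ we have $\lambda_1=0$, so the first estimate is proved in this case. The second one follows by the same substitution from
\[
\frac{v_T^2}{\lambda}\leq\frac{v_T}{b+\chi(v_T)}\leq\frac{1+6\Phi/a}{T(b+\chi(1/T))}.
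\]

\noindent
\emph{Step 2: $b<0$ and $\lambda\leq\lambda_1$.} Now $p=\xi\chi'(\xi)\geq\sigma^2\xi/2$, and \eqref{e:tan} implies $v_t\leq2\xi$ for all $t$. As long as $v\leq\xi/2$,
\[
\dot v=\lambda+v\big(\chi(\xi)-\chi(v)\big)\geq\lambda+\frac{pv}2 .
\]
Therefore $v$ reaches $\xi/2$ at a time
\[
t_1\leq\frac2p\ln\Big(1+\frac{\lambda_1}{4\lambda}\Big)\leq\ell:=\frac2p\ln\frac{\ex\lambda_1}{\lambda}.
\]
We have $h(x)/x\geq p/2$ on $[\xi/2,2\xi]$: on $[\xi/2,\xi]$ because $\chi'$ decreases, and on $[\xi,2\xi]$ because $h$ increases. By \eqref{e:w}, $\rho_t\leq t_1$ for $t\leq t_1$, and $\dot\rho\leq1-p\rho/2$ for $t\geq t_1$. So $\rho_t\leq t_1\vee(2/p)\leq\ell$ for all $t$, and $\Theta\leq\ell\Phi$.

If $\ell\leq T/2$, then $\Phi\geq aT\xi/4$ by \eqref{e:Philow}, and $\Phi\ex^{-\Phi}\leq1/\Phi\leq4/(aT\xi)$. If $\ell>T/2$, then $\ln(\ex\lambda_1/\lambda)>\sigma^2T\xi/8$. As $\Phi\ex^{-\Phi}\leq1\leq\ln(\ex\lambda_1/\lambda)$, in both cases
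\[
\Phi\ex^{-\Phi}\leq C_1\frac{\ln(\ex\lambda_1/\lambda)}{1\vee T\xi},\qquad C_1=1+\frac4a+\frac8{\sigma^2}.
\]
The substitution $\lambda=\lambda_1x$ yields
\[
\int_0^{\lambda_1}\lambda^{-1/2}\Theta\ex^{-\Phi}\,\di\lambda\leq\frac{2C_1\sqrt{\lambda_1}}{p\,(1\vee T\xi)}\int_0^1x^{-1/2}\ln^2\frac{\ex}{x}\,\di x .
\]
Since $\sqrt{\lambda_1}/p=\chi'(\xi)^{-1/2}$, the first inequality in \eqref{e:scal} completes the proof.
\end{proof}

\begin{lem}\label{l:imm}
Let $q=\chi'(0+)<\infty$ and $m(x)=\frac x4\wedge\sqrt{\frac{x}{2q}}$. Then
\begin{equation}\label{e:m}
\Phi_T\Big(\frac{x}{T^2},0\Big)\geq\frac T2F\Big(\frac{m(x)}T\Big)\geq\frac{a\,m(x)}2,\quad x>0.
\end{equation}
If in addition $F'(0+)=\infty$, then $\sup_{b\in\bR}\Delta_T(b)\to0$ as $T\to\infty$.
\end{lem}
\begin{proof}
Since $\psi(x)\leq qx^2$, the estimate \eqref{e:m} follows from \eqref{e:vlow} and \eqref{e:Philow}. Let $F'(0+)=\infty$. For $b\leq0$ we have $\Phi_T(\lambda,b)\geq\Phi_T(\lambda,0)$, and \eqref{e:crude} gives
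\[
\Delta_T(b)\leq\frac\sigma{\sqrt\pi}\int_0^\infty x^{-1/2}\exp\Big(-\frac T4F\Big(\frac{m(x)}{T}\Big)\Big)\,\di x .
\]
For $b\geq0$ we have $v_T\leq\lambda T$, so $v_T^2/\lambda\leq Tv_T$. By \eqref{e:Theta} and \eqref{e:vT},
\[
\Delta_T(b)\leq\frac\sigma{\sqrt\pi}\int_0^\infty\sqrt{3TF^{-1}(2s/T)}\;\ex^{-s}\,\di s .
\]
The two right-hand sides do not depend on $b$. Their integrands tend to zero pointwise because $F'(0+)=\infty$, and $F(x)\geq ax$ provides integrable majorants.
\end{proof}

\begin{lem}\label{l:low}
Let $\bar a=F'(0+)<\infty$. There is $c=c(a,\sigma,y,\bar a)>0$ such that for all $T\geq1$ and $b\geq-\chi(1/T)$
\[
\Delta_T(b)\geq\frac{c}{\sqrt{T(b+\chi(2/T))}}.
\]
\end{lem}
\begin{proof}
Put $\lambda_0=\psi_b(2/T)$ and $\bar p=\psi_b'(2/T)=b+\chi(2/T)+\frac2T\chi'(2/T)$. We have
\[
\frac{T\lambda_0}{2}=b+\chi(2/T)\geq\chi(2/T)-\chi(1/T)\geq\frac{\chi'(2/T)}T\geq\frac{\sigma^2}{2T}.
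\]
Hence
\[
\lambda_0\geq\frac{\sigma^2}{T^2},\qquad\frac{\sigma^2}{2T}\leq\bar p\leq\frac{3T\lambda_0}2 .
\]
Let $\lambda\in[\lambda_0/2,\lambda_0]$. Then $v_t<2/T$ for all $t$. Consequently $\Phi\leq2y+2\bar a$ and $\psi_b'(v_t)\leq\bar p$.

By convexity, $\psi_b(1/(2T))\leq\lambda_0/4\leq\lambda/2$. So \eqref{e:vlow} gives $v_t\geq c_1/T$ for $t\geq T/4$, where $c_1=\frac{\sigma^2}{16}\wedge\frac12$. For $t\geq T/2$ we get from \eqref{e:w} that
\[
w_t\geq\frac{c_1}T\int_0^{T/4}\ex^{-\bar ps}\,\di s\geq\frac{c_1(1-\ex^{-\sigma^2/8})}{T\bar p}.
\]
By \eqref{e:Theta}, $\Theta\geq c_2/\bar p$. Restricting the integral \eqref{e:Delta} to $[\lambda_0/2,\lambda_0]$, we obtain $\Delta_T(b)\geq c_3\sqrt{\lambda_0}/\bar p\geq c_4/(T\sqrt{\lambda_0})$, which is the claim.
\end{proof}

We now identify the limit of the information.

\begin{lem}\label{l:S}
Assume \emph{\textbf{A}}$_{\mathrm{RV}}$. Then \eqref{e:S} defines a random variable $\cS\in(0,\infty)$, and $\Law(\phi_T^2A_T\,|\,\P^0)\to\Law(\cS)$.
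\end{lem}
\begin{proof}
Put $\kappa_T=T\chi(r_T)$, $\Psi_T(x)=\psi(r_Tx)/\psi(r_T)$ and $F_T(x)=TF(r_Tx)$. Then $r_T\to0$ and $\kappa_T\to\kappa$. Also $\Psi_T(x)\to x^\alpha$ and $F_T(x)\to x^\gamma$, locally uniformly on $[0,\infty)$ because these functions are monotone. The function $\zeta^T_t=v_{Tt}(\lambda\phi_T^2,0)/r_T$ solves
\[
\dot\zeta^T=(1+\kappa_T)\lambda-\kappa_T\Psi_T(\zeta^T),\qquad\zeta^T_0=0 .
\]
If $\kappa<\infty$, then $\zeta^T\leq(1+\kappa_T)\lambda$ on $[0,1]$, and $\zeta^T\to\zeta$ uniformly by Gronwall's lemma.

If $\kappa=\infty$, then $\zeta^T\leq\Psi_T^{-1}(\lambda+\lambda/\kappa_T)\to\lambda^{1/\alpha}$. For $x<\lambda^{1/\alpha}$, as long as $\zeta^T\leq x$, we have $\dot\zeta^T\geq\kappa_T(\lambda-\Psi_T(x))\to\infty$. So $\zeta^T_t\to\lambda^{1/\alpha}$ for each $t>0$.

In both cases, by bounded convergence,
\[
\Phi_T(\lambda\phi_T^2,0)=yr_T\zeta_1^T+\int_0^1F_T(\zeta^T_t)\,\di t\to\int_0^1\zeta_t^\gamma\,\di t .
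\]
The limit tends to $0$ as $\lambda\downarrow0$, so the continuity theorem for Laplace transforms applies. It tends to $\infty$ as $\lambda\to\infty$, since $\zeta_t\geq\lambda t\wedge(\lambda/2)^{1/\alpha}$. Therefore $\cS>0$ a.s.
\end{proof}

The last two lemmas describe the effect of a change of $b$ in two ways, first by the branching property and then by the likelihood ratio.

\begin{lem}\label{l:coup}
Let $b\in\bR$ and $\e>0$. On some filtered probability space there are an initially measurable pair $(A,M)$ with the law of $(A_T,M_T^b)$ under $\P^b$, and a continuous local martingale $M'$ with $M'_0=0$ and bracket $A'$, such that $(A+A'_T,M+M'_T)$ has the law of $(A_T,M^{b-\e}_T)$ under $\P^{b-\e}$.
\end{lem}
\begin{proof}
Let $(W',N')$ be a copy of $(W,N)$ independent of $(W,N,K)$. We complement \eqref{e:Y} by the equation
\[
Y'_t=\int_0^t\big(\e Y_s-(b-\e)Y'_s\big)\,\di s+\sigma\int_0^t\sqrt{Y'_s}\,\di W'_s+\int_0^t\!\int_0^\infty\!\int_0^{Y'_{s-}}z\,\tilde N'(\di s,\di z,\di u).
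\]
This system defines a two-type CBI process. If $\int_1^\infty z\,\nu(\di z)<\infty$, it has a pathwise unique non-negative strong solution by \cite[Theorem 4.6]{BLP15}. In general, one inserts the jumps of $K$ larger than $1$ one at a time, as in \cite[Proposition 2.2]{FL10}. Put
\[
A=\int_0^TY_s\,\di s,\quad M=-\int_0^T\sqrt{Y_s}\,\di W_s,\quad A'_t=\int_0^tY'_s\,\di s,\quad M'_t=-\int_0^t\sqrt{Y'_s}\,\di W'_s .
\]
The sum $\bar Y=Y+Y'$ has the drift $(a-(b-\e)\bar Y_t)\,\di t$ and the jump compensator $(\bar Y_t\,\mu(\di z)+\nu(\di z))\,\di t$. Its continuous martingale part has the bracket $\sigma^2\int\bar Y_t\,\di t$ and equals $-\sigma(M+M'_T)$ at time $T$. So $\bar Y$ has the law $\P^{b-\e}$, and the functionals $A_T$ and $M_T^{b-\e}$ of its path are $A+A'_T$ and $M+M'_T$.

Finally, we add the whole of $(W,N,K)$ to the initial $\sigma$-algebra. By independence $W'$ remains a Brownian motion, and $M'$ remains a local martingale with bracket $A'$.
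\end{proof}

Let $H=H(z,l)$ be smooth and bounded together with all its derivatives. Put $\bar H(l)=\E H(\cN,l)$ and
\[
f(z,l)=\ex^{z^2/2}\int_{-\infty}^z\big(H(x,l)-\bar H(l)\big)\ex^{-x^2/2}\,\di x .
\]
This is the solution of Stein's equation $f_z-zf=H-\bar H$, see \cite{St86}. The integral may be replaced by $-\int_z^\infty$, and $\ex^{z^2/2}\int_{|z|}^\infty\ex^{-x^2/2}\di x\leq\sqrt{\pi/2}\wedge|z|^{-1}$. Hence $f$, $zf$ and $f_z$ are bounded, and
\begin{equation}\label{e:fl}
\|f_l\|_\infty\leq\sqrt{2\pi}\,\|H_l\|_\infty\leq3\|H_l\|_\infty .
\end{equation}
For $r>0$ and $m\in\bR$ we define
\[
G(r,m)=\frac1{\sqrt r}\,f\Big(\frac m{\sqrt r},\ln r\Big),\qquad g(b)=\E^bG(A_T,M^b_T).
\]
The expectation is finite by Lemma \ref{l:lap}.

\begin{lem}\label{l:stein}
With $H$, $f$ and their derivatives evaluated at $(m/\sqrt r,\ln r)$, we have
\begin{equation}\label{e:heat}
G_r+\tfrac12G_{mm}=\tfrac12r^{-3/2}\big(H_z+2f_l\big).
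\end{equation}
The function $g$ is continuously differentiable, and
\begin{equation}\label{e:gprime}
-\sigma g'(b)=\E^bH(Z^b_T,\ln A_T)-\E^bH(\cN,\ln A_T).
\end{equation}
\end{lem}
\begin{proof}
We compute
\[
G_m=r^{-1}f_z,\qquad G_{mm}=r^{-3/2}f_{zz},\qquad G_r=r^{-3/2}\big(f_l-\tfrac12f-\tfrac12zf_z\big).
\]
Differentiating Stein's equation gives $f_{zz}-zf_z-f=H_z$, and \eqref{e:heat} follows.

Next, $\partial_\beta M^\beta_T=-A_T/\sigma$ and $\partial_\beta L_T(0,\beta)=M_T^\beta L_T(0,\beta)/\sigma$. Since $rG_m-mG=f_z-zf=H-\bar H$, we have on every path
\[
-\sigma\,\partial_\beta\big[G(A_T,M_T^\beta)L_T(0,\beta)\big]=(H-\bar H)(Z_T^\beta,\ln A_T)\,L_T(0,\beta).
\]
The function $H-\bar H$ is bounded. We integrate over $\beta\in[b_1,b_2]$, take the expectation under $\P^0$ and use Fubini's theorem:
\[
-\sigma\big(g(b_2)-g(b_1)\big)=\int_{b_1}^{b_2}\E^\beta\big[(H-\bar H)(Z_T^\beta,\ln A_T)\big]\,\di\beta .
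\]
By Scheff\'e's lemma, $\beta\mapsto L_T(0,\beta)$ is continuous in $L^1(\P^0)$. So the integrand is continuous in $\beta$, and \eqref{e:gprime} follows.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\noindent\textit{Proof of Theorem \ref{t:key}.}
Let $H$, $f$, $G$ and $g$ be as in Lemma \ref{l:stein}, and put $D(b)=\E^bA_T^{-1/2}$. In the setting of Lemma \ref{l:coup} we apply It\^o's formula to $G(A+A'_t,M+M'_t)$, $t\in[0,T]$. The bracket of the stochastic integral is at most
\[
\|f_z\|_\infty^2\int_0^T\frac{\di A_t'}{(A+A'_t)^2}\leq\frac{\|f_z\|_\infty^2}{A},
\]
which is integrable. So the stochastic integral has mean zero, and by \eqref{e:heat}
\[
g(b-\e)-g(b)=\E\int_0^T(H_z+2f_l)\Big(\frac{M+M'_t}{\sqrt{A+A'_t}},\ln(A+A'_t)\Big)\frac{\di A'_t}{2(A+A'_t)^{3/2}} .
\]
The integration is against a non-negative measure with the expected total mass
\[
\E\int_0^T\frac{\di A'_t}{2(A+A'_t)^{3/2}}=\E\Big[\frac1{\sqrt A}-\frac1{\sqrt{A+A'_T}}\Big]=D(b)-D(b-\e).
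\]
We multiply by $\sigma/\e$ and let $\e\downarrow0$. By \eqref{e:gprime},
\begin{equation}\label{e:sandwich}
\Delta_T(b)\inf(H_z+2f_l)\leq\E^bH(Z_T^b,\ln A_T)-\E^bH(\cN,\ln A_T)\leq\Delta_T(b)\sup(H_z+2f_l).
\end{equation}
Together with \eqref{e:fl} this proves part 3 for smooth $H$. The general case follows by mollification, which preserves the constants $c_1$ and $c_2$.

If $H$ does not depend on $l$ and is non-decreasing in $z$, then $f_l=0$ and \eqref{e:sandwich} gives $\E^bH(Z_T^b)\geq\E H(\cN)$. Approximating the indicator of $(z,\infty)$ by such functions, we obtain part 1.

Part 3 with $H=|z|\wedge n$, $n\to\infty$, shows that $Z_T^b$ is integrable. By part 1,
\begin{equation}\label{e:dW}
d_W(Z_T^b,\cN)=\int_\bR\big(\P(\cN\leq z)-\P^b(Z_T^b\leq z)\big)\,\di z=\E^bZ_T^b .
\end{equation}
It remains to compute this mean. By Proposition \ref{p:L},
\[
\E^{b+\sigma\e}\ex^{-\lambda A_T}=\E^b\exp\big(\e M_T^b-\tfrac12\e^2A_T-\lambda A_T\big).
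\]
For $|\e|\leq\sqrt\lambda/2$, the $\e$-derivative of the last exponential is bounded by a constant multiple of $\exp(\sqrt\lambda|M_T^b|-\lambda A_T/2)$. This variable is integrable, being at most a sum of two likelihood ratios. Differentiating at $\e=0$, we get $\E^b[M_T^b\ex^{-\lambda A_T}]=\sigma\Theta\ex^{-\Phi}$. Since $Z_T^b$ is integrable, Fubini's theorem and \eqref{e:Delta} give
\[
\E^bZ_T^b=\frac1{\sqrt\pi}\int_0^\infty\lambda^{-1/2}\,\E^b\big[M_T^b\ex^{-\lambda A_T}\big]\,\di\lambda=\Delta_T(b).\tag*{$\Box$}
\]

\bigskip
\noindent\textit{Proof of Theorem \ref{t:rate}.}
We begin with part 2. The upper bounds follow from Lemma \ref{l:up} and \eqref{e:QR}. The lower bounds follow from Lemma \ref{l:low} and the concavity of $\chi$. For $b\geq0$ we use $b+\chi(2/T)\leq2(b+\chi(1/T))$. For the supremum we take $b=-\chi(1/T)$ and use $T(\chi(2/T)-\chi(1/T))\leq\chi'(1/T)$.

Assume (i). If $\int z^2\mu(\di z)=\infty$, then $Q_T\to\infty$ and (ii) follows from part 2. Otherwise $\chi'(0+)<\infty$ and $F'(0+)=\infty$, and (ii) follows from Lemma \ref{l:imm}. By Theorem \ref{t:key}, (ii) implies (iii).

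Now suppose that (i) fails. Then $R_T$ is bounded, and part 2 gives
\begin{equation}\label{e:bias}
\inf_{T\geq1}\E^0Z_T^0=\inf_{T\geq1}\Delta_T(0)>0 .
\end{equation}
For $b=0$ we have $v_t\leq\lambda t$, whence
\[
\E^0(M^0_T)^2\leq\E^0A_T=\lim_{\lambda\downarrow0}\frac{\Phi_T(\lambda,0)}\lambda\leq yT+\frac{F'(0+)T^2}2 .
\]
By \eqref{e:m}, $\E^0(T^2/A_T)^3\leq\frac12\int_0^\infty x^2\ex^{-am(x)/2}\,\di x<\infty$. H\"older's inequality shows that
\[
\E^0|Z_T^0|^{3/2}\leq\Big(\frac{\E^0(M_T^0)^2}{T^2}\Big)^{3/4}\Big(\E^0\frac{T^6}{A_T^3}\Big)^{1/4}
\]
is bounded for $T\geq1$. Thus $\{Z_T^0\}_{T\geq1}$ is uniformly integrable, and (iii) would contradict \eqref{e:bias}.\hfill$\Box$

\bigskip
\noindent\textit{Proof of Theorem \ref{t:main}.}
Let $H$ be bounded and Lipschitz. The functions $H(z,l+2\ln\phi_T)$ have the same Lipschitz constants as $H$. By part 3 of Theorem \ref{t:key} and part 1 of Theorem \ref{t:rate},
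\[
\E^0H\big(Z_T^0,\ln(\phi_T^2A_T)\big)-\E^0H\big(\cN,\ln(\phi_T^2A_T)\big)\to0 .
\]
By Lemma \ref{l:S}, the pair $(Z_T^0,\phi_T^2A_T)$ therefore converges in law to $(\cN,\cS)$, with independent components. Since $M^0_T=Z_T^0\sqrt{A_T}$, this is \eqref{e:joint}. The log-likelihood in Proposition \ref{p:L} is exactly quadratic, so the LAMN property follows.

Conversely, suppose that LAMN holds at $0$ under some scaling. Comparing the LAMN expansion with Proposition \ref{p:L} at $u=\pm1$, we obtain \eqref{e:joint} with this scaling and some $\cS>0$ independent of $\cN$. Then $Z_T^0\to\cN$ in law, and \textbf{A}$_\infty$ holds by Theorem \ref{t:rate}.\hfill$\Box$

\bigskip
\noindent\textit{Proof of Corollary \ref{c:mle}.}
By \eqref{e:mle}, $\hat b_T/\phi_T=\sigma\phi_TM_T^0/(\phi_T^2A_T)$, so the limit in part 1 follows from \eqref{e:joint}. This ratio is the local score divided by the local information. In other words, the rescaled MLE is the central sequence of the LAMN model, which gives efficiency.

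Part 2 follows from part 1, Example \ref{x:cir} and Theorem \ref{t:rate}, because $Q_T\asymp R_T\asymp T^{2-\alpha}$ for the process \eqref{e:cir}.

For part 3, put $d(z)=\P(\cN\leq z)-\P^b(Z_T^b\leq z)\geq0$. For $s>0$ we have $d(z-s)\geq d(z)-s/\sqrt{2\pi}$. By \eqref{e:dW},
\[
\Delta_T(b)=\int_\bR d(x)\,\di x\geq\sqrt{\frac\pi2}\,d(z)^2 .
\]
Thus $d$ takes values in $[0,\sqrt{\Delta_T(b)}]$, and the error in the coverage probability is $|d(z)-d((-z)-)|\leq\sqrt{\Delta_T(b)}$. The uniformity in $b$ follows from Theorem \ref{t:rate}.\hfill$\Box$

\end{document}
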